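\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\Pfour{\textrm{P}_{\textrm{IV}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator*{\Res}{Res}

\title[The general solution of the fourth $q$-Painlev\'e equation]{On the general solution of the fourth $q$-Painlev\'e equation and its connection problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Joshi and Roffelsen computed the connection matrices of four symmetric solutions of $q\Pfour$, and Holroyd used their result to characterise the asymptotics of one of them implicitly. We make the correspondence between solutions and connection matrices explicit for the general solution, with complex $q$ and arbitrary parameters. The solution is a ratio of convergent series, built from the zeros of one entry of the connection matrix. We deduce that almost every solution is of order $t^{2/3}$ at both ends of its $q$-spiral, give formulas for the constants involved, and solve the nonlinear connection problem. We also solve the monodromy problem of five further symmetric solutions, four of them at the resonant point $t=1$.
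\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A Riemann-Hilbert correspondence labels the solutions of a Painlev\'e equation by monodromy data, but it is usually hard to tell which solution carries which label. Symmetric solutions are a known exception \cite{kitaev,kaneko}, and Joshi and Roffelsen \cite{JRsym} found $q$-difference analogues of them. Here we make the correspondence explicit for the general solution of the equation that they studied.

That equation, due to Kajiwara, Noumi and Yamada \cite{KNY}, reads
\begin{equation*}
q\Pfour(a):\quad
\frac{\overline{f}_k}{a_ka_{k+1}f_{k+1}}=\frac{1+a_{k+2}f_{k+2}(1+a_kf_k)}{1+a_kf_k(1+a_{k+1}f_{k+1})}\qquad (k\in\Z/3\Z),
\end{equation*}
where $\overline f=f(qt)$, $f_0f_1f_2=t^2$, $a_0a_1a_2=q$ and $0<|q|<1$. Its time evolution is birational, and it admits the symmetries $\mathcal T_\pm:f_k(t)\mapsto 1/f_k(\pm1/t)$, see \cite[\S2]{JRsym}.

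We work on a spiral $t_m=q^mt_0$, $m\in\Z$, and specify a solution by an initial value $f(t_0)\in(\C^*)^3$. Each $f_k(t_m)$ is a rational function of the initial value. The solution is \emph{regular} at $t_m$ if these three functions, in lowest terms, are finite and non-zero at the given initial value. Solutions are thus allowed to pass through confined singularities.

By a \emph{$q$-sequence} we mean a complex sequence $(x_n)_{n\in\Z}$ with $x_{n+3}=qx_n$. We encode the parameters in the $q$-sequence $\alpha$ with
\begin{equation}\label{eq:alpha}
\alpha_0=1,\qquad \alpha_1=a_0,\qquad \alpha_2=a_0a_2.
\end{equation}

\begin{definition}\label{def:data}
Let $c$ and $\widetilde c$ be $q$-sequences of non-zero numbers. A solution $f$ has \emph{asymptotic data} $c$ at $t=0$ if it is regular at $t_m$ for all large $m$ and
\begin{equation}\label{eq:data}
f_k(t_m)=t_m\,\frac{c_{2-k-m}}{\alpha_{2-k}}\,(1+o(1))\qquad (m\to+\infty,\ k=0,1,2).
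\end{equation}
It has asymptotic data $\widetilde c$ at $t=\infty$ if $\mathcal T_+f$, with initial time $1/t_0$, has asymptotic data $\widetilde c$ at $t=0$.
\end{definition}
\noindent In either case, $t^{-2/3}f(t)$ approaches an orbit of period three. The connection problem is to decide when such data exist, to compute them and to relate $c$ to $\widetilde c$.

Joshi and Roffelsen established a Riemann-Hilbert correspondence for $q\Pfour$ under non-resonance conditions, and proposed the derivation of connection formulas as an application \cite[\S6]{JRrhp}. In \cite[Theorem 4.1]{JRsym} they evaluated the connection matrix of the four $\mathcal T_-$-symmetric solutions with $t_0=i$.

The work closest to ours is that of Holroyd \cite{holroyd}, on the symmetric solution with $f(i)=(-1,-1,-1)$. He proved that it has asymptotic data when $0<q<1$ and $0<a_k<1$. He also introduced the limiting linear problem at $t=0$, evaluated its connection map as an infinite matrix product, showed for complex $q$ that this map is biholomorphic onto an open subset of $\mathbb{CP}^2$, and found the image of the positive data. The asymptotic constants are characterised there as a preimage under this map.

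Our main result, Theorem \ref{thm:inverse}, solves the inverse monodromy problem by explicit series, for $|t|<1$ and also in the limit $t=0$. It requires neither symmetry of the solution nor non-resonance of the parameters $a$. It yields an exact formula for the general solution (Corollary \ref{cor:general}), and at $t=0$ it inverts Holroyd's map and shows that its image is dense. As a consequence, almost every solution has asymptotic data, given by an explicit formula (Theorem \ref{thm:asymp}), and the data at the two ends are related by an identity between theta functions (Theorem \ref{thm:connection}). Finally, Theorem \ref{thm:symmetric} solves the monodromy problem for the four $\mathcal T_+$-symmetric solutions, which were excluded in \cite{JRsym} by resonance, and for a symmetric solution on a spiral not considered there.

Results of this kind are known for other equations. For the connection problem of $q\mathrm{P}_{\mathrm{VI}}$ and related systems see \cite{mano,roffelsen,LTX}, for series representations of $q$-Painlev\'e tau functions see \cite{JNS,MN}, and for Fredholm determinant representations see \cite{gavrylenko,DR}. The equation $q\mathrm{P}_{\mathrm{III}_1}$ in \cite{MN} has the same surface type as $q\Pfour$, but a different time evolution. We borrow the use of discrete Riemann-Hilbert problems from Borodin \cite{borodin}, and the expansion of a Fredholm determinant in Cauchy minors from Gavrylenko and Lisovyy \cite{GL}. The step specific to this paper is to place the poles of the Riemann-Hilbert problem at the zeros of a single entry of the connection matrix.

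\subsection{Outline}
Section \ref{s:linear} introduces this entry, $W(z)$, and its time evolution. In Section \ref{s:inverse} we reconstruct the solution from $W$. Asymptotics and the connection formula are derived in Section \ref{s:asymp} and applied to symmetric solutions in Section \ref{s:symm}. Section \ref{s:conc} records what remains open. Appendix \ref{app:not} fixes notation and Appendix \ref{app:tech} deals with the convergence of the series.

\section{Solutions and the linear problem}\label{s:linear}
In this section, we write the Lax pair as a doubly infinite chain of linear factors. We then derive the identities for the connection matrix on which the later sections rest.

\subsection{The Lax pair}
Given a solution of $q\Pfour(a)$, put
\begin{equation}\label{eq:y}
y_n=\frac{\alpha_nf_{2-n}}{t},\quad p_n=\frac{\alpha_n^2}{y_n},\quad e_n=\frac{p_n}{y_{n-1}},\quad E_n=1+e_n+e_ne_{n-1}.
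\end{equation}
Then $y$ and $p$ are $q$-sequences, while $e$ has period three, with $(e_1,e_2,e_3)=(a_0f_0,a_2f_2,a_1f_1)$. Hence
\begin{equation}\label{eq:E}
E_n-e_nE_{n-1}=1-qt^2,
\end{equation}
and $q\Pfour(a)$ takes the form
\begin{equation}\label{eq:evolution}
\overline y_n=y_{n-1}E_n/E_{n-1}.
\end{equation}
Define
\begin{equation*}
K_n(z)=\begin{pmatrix}p_nz&1\\1&y_nz\end{pmatrix},\qquad \mathcal A(z)=K_3(z)K_2(z)K_1(z),
\end{equation*}
so that $K_{n+3}(z)=K_n(qz)$ and $K_n(-z)=-\sigma_3K_n(z)\sigma_3$. The spectral matrix of Joshi and Nakazono \cite{JN}, in the form used in \cite[\S3.1]{JRsym}, is $A=iD\mathcal AD^{-1}$, where $D=\operatorname{diag}(u,-i)$ and $u$ is the gauge variable.

It will be useful to let $\alpha$ vary. By a \emph{pair} $(y,\alpha)$ we mean any two $q$-sequences with $y_n\neq0$; in particular, $\alpha=0$ is allowed. For a pair we define $p_n$ and $K_n$ as above, and set
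\begin{equation*}
Y_0=1,\qquad Y_n/Y_{n-1}=y_n\quad(n\in\Z),\qquad t=\alpha_1\alpha_2\alpha_3/Y_3,
\end{equation*}
which is consistent with \eqref{eq:y}. In Sections \ref{s:linear}--\ref{s:asymp}, all pairs and all initial times $t=t_0$ are assumed to satisfy
\begin{equation}\label{eq:NR}
q^kt^2\neq1\quad\text{for every odd }k\geq1.
\end{equation}
This holds automatically when $|t|\leq1$ and is preserved by $t\mapsto qt$.

\subsection{The connection matrix}
As $K_n-\sigma_1$ decays geometrically for $n\to+\infty$, the products $K_M\cdots K_{n+1}$ are locally bounded and the limit
\begin{equation}\label{eq:ell}
\ell_n(z)=(P_n(z),Q_n(z)):=\lim_{M\to\infty}(1,1)K_M(z)\cdots K_{n+1}(z)
\end{equation}
exists locally uniformly. It is entire in $z$, holomorphic in $y$ and $\alpha^2:=(\alpha_1^2,\alpha_2^2,\alpha_3^2)$, and satisfies
\begin{equation*}
\ell_{n-1}=\ell_nK_n,\qquad \ell_{n+3}(z)=\ell_n(qz),\qquad \ell_n(0)=(1,1).
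\end{equation*}
At $z=\infty$ we use the classical power series construction \cite{carmichael}.

\begin{lemma}\label{lem:v}
There are unique vectors $v_n=(R_n,S_n)^T$, analytic on $\C^*$, with
\begin{gather*}
v_n=K_nv_{n-1},\qquad v_{n+3}(z)=Y_3z^3v_n(qz),\qquad v_n(-z)=(-1)^{n+1}\sigma_3v_n(z),\\
v_n(z)=Y_nz^n\left((0,1)^T+\mathcal O(z^{-1})\right)\qquad(z\to\infty).
\end{gather*}
They depend holomorphically on $(y,\alpha^2)$.
\end{lemma}
\begin{proof}
It suffices to solve $Y_3z^3v_0(qz)=\mathcal A(z)v_0(z)$ with the stated parity and normalisation, because the first two relations then determine all $v_n$ and propagate the other two. Write $\mathcal A/(Y_3z^3)=\sum_{j=0}^3A_jz^{-j}$. Here $A_0=\operatorname{diag}(t^2,1)$, and $A_j$ is diagonal for even $j$ and off-diagonal for odd $j$. With $v_0=\sum_{k\geq0}\nu_kz^{-k}$ and $\nu_0=(0,1)^T$, the equation becomes
\begin{equation*}
(q^{-k}-A_0)\nu_k=A_1\nu_{k-1}+A_2\nu_{k-2}+A_3\nu_{k-3}\qquad(k\geq1).
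\end{equation*}
Parity requires $\nu_k$ to be a multiple of $(0,1)^T$ for even $k$ and of $(1,0)^T$ for odd $k$. So we only divide by $q^{-k}-1$ for even $k$ and by $q^{-k}-t^2$ for odd $k$, which \eqref{eq:NR} permits. The divisors grow geometrically, so the series converges for all $z\neq0$, locally uniformly in all variables.
\end{proof}

The \emph{theta function} of the pair is
\begin{equation}\label{eq:W}
W(z)=W(z;y,\alpha):=\ell_nv_n=P_nR_n+Q_nS_n.
\end{equation}
It is independent of $n$ and satisfies
\begin{equation}\label{eq:Wq}
W(qz)=W(z)/(Y_3z^3).
\end{equation}

\begin{lemma}\label{lem:bezout}
Let $\Delta_n(z)=\prod_{k>n}(1-\alpha_k^2z^2)$. Then
\begin{equation}\label{eq:bezout}
\begin{aligned}
2\Delta_n(z)S_n(z)&=W(z)P_n(-z)+(-1)^nW(-z)P_n(z),\\
2\Delta_n(z)R_n(z)&=W(z)Q_n(-z)-(-1)^nW(-z)Q_n(z).
\end{aligned}
\end{equation}
In particular, $W\not\equiv0$.
\end{lemma}
\begin{proof}
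We have $K_k(z)\sigma_1K_k(-z)^T=(1-\alpha_k^2z^2)\sigma_1$, so \eqref{eq:ell} gives
\begin{equation*}
P_n(z)Q_n(-z)+P_n(-z)Q_n(z)=2\Delta_n(z).
\end{equation*}
By parity, $(-1)^nW(-z)=-P_n(-z)R_n(z)+Q_n(-z)S_n(z)$. Solving this equation and \eqref{eq:W} for $R_n$ and $S_n$ yields \eqref{eq:bezout}.
\end{proof}

It follows from \eqref{eq:Wq} that there is a $q$-sequence $\xi$, with $\xi_1\xi_2\xi_3=Y_3$, such that
\begin{equation}\label{eq:Theta}
W(z)\propto\Theta_\xi(z):=\theta_q(-\xi_1z,-\xi_2z,-\xi_3z)=\prod_{k\geq1}(1+\xi_kz)\prod_{k\leq0}\Big(1+\frac1{\xi_kz}\Big).
\end{equation}
Any such $\xi$ may be used below. We call $W$ \emph{coprime} if $W(z)$ and $W(-z)$ have no common zero.

Replacing $(y_n,\alpha_n)$ by $(y_{n+1},\alpha_{n+1})$ turns $\ell_0$ and $v_0$ into $\ell_1$ and $v_1/(y_1z)$. This shift of the index therefore acts by
\begin{equation}\label{eq:shift}
W(z)\mapsto W(z)/(y_1z).
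\end{equation}

\begin{remark}\label{rem:geometric}
Let $r^3=q$, and suppose that $y_{n+1}=ry_n$ and $\alpha_{n+1}^2=r^2\alpha_n^2$ for all $n$. The shift then amounts to $z\mapsto rz$, so $W(rz)=W(z)/(y_1z)$. Hence $W\propto\theta_r(-y_1z)=\Theta_y(z)$.
\end{remark}

The symmetry $\mathcal T_+$ interchanges $y$ and $p$, that is, it conjugates each $K_n$ by $\sigma_1$. When all $\alpha_n\neq0$ and $t^2\notin q^{2\Z+1}$, we mark the objects attached to the pair $(p,\alpha)$ with a tilde.

\begin{lemma}\label{lem:det}
Under these assumptions,
\begin{equation}\label{eq:det}
\widetilde W(z)W(-z)+\widetilde W(-z)W(z)=2\,\Theta_\alpha(z)\Theta_\alpha(-z).
\end{equation}
\end{lemma}
\begin{proof}
Since $\widetilde\ell_0=\ell_0\sigma_1$, we have $\widetilde W=P_0\widetilde S_0+Q_0\widetilde R_0$. By parity and \eqref{eq:bezout}, the left-hand side equals $2\Delta_0\delta$, with $\delta=\widetilde S_0S_0-\widetilde R_0R_0=\det(\sigma_1\widetilde v_0,v_0)$. The equations for the two columns give $\delta(qz)=\delta(z)\prod_{k=1}^3(1-\alpha_k^{-2}z^{-2})$, and $\delta(\infty)=1$. Thus $\delta=\prod_{k\leq0}(1-\alpha_k^{-2}z^{-2})$.
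\end{proof}

We can now compare with the canonical solutions $\Phi_0,\Phi_\infty$ of \cite[\S3.2]{JRsym}. Their defining equations and normalisations show that $\Phi_\infty=D(\sigma_1\widetilde v_0,v_0)D^{-1}$, and that $\Phi_0^{-1}D$ is a constant multiple of the matrix with rows $\ell_0(z)$ and $-\ell_0(-z)\sigma_3$. Up to a constant diagonal factor on the right, the connection matrix $\Phi_0^{-1}\Phi_\infty$ is therefore
\begin{equation}\label{eq:C}
C(z)=\begin{pmatrix}\widetilde W(z)&W(z)\\-\widetilde W(-z)&W(-z)\end{pmatrix}.
\end{equation}
This formula remains meaningful for resonant parameters $a$ and for $t^2\in q^{2\Z}$.

\subsection{Time evolution}
The theta function of a solution is by definition that of its pair at $t=t_0$. At a regular time $t_m$, we put
\begin{equation*}
y^{(m)}_n=y_{n+m}(t_m),\qquad \alpha^{(m)}_n=\alpha_{n+m},
\end{equation*}
so that
\begin{equation}\label{eq:fy}
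f_k(t_m)=t_m\,y^{(m)}_{2-k-m}/\alpha_{2-k}.
\end{equation}
Note that $\alpha^{(m)}\to0$ as $m\to+\infty$, and that \eqref{eq:data} says $y^{(m)}\to c$.

\begin{lemma}\label{lem:time}
If a solution with theta function $W$ is regular at $t_m$, $m\geq0$, then $W(z;y^{(m)},\alpha^{(m)})\propto W(z)$.
\end{lemma}
\begin{proof}
Consider first one step of \eqref{eq:evolution} in which no $E_n$ vanishes, and put
\begin{equation*}
B_n(z)=\begin{pmatrix}\beta_nz&1\\1&0\end{pmatrix},\qquad \beta_n=-\frac{(1-qt^2)\,y_n}{E_n}.
\end{equation*}
By \eqref{eq:E}, we have $\overline p_n=y_n+\beta_n$, $\overline y_n=p_n-\beta_{n-1}$ and $\overline p_n\beta_{n-1}=p_n\beta_n$. These relations say that $\overline K_nB_{n-1}=B_nK_n$. As $B_M\to\sigma_1$, equation \eqref{eq:ell} gives $\overline\ell_0B_0=\ell_0$. Furthermore, $\overline{\mathcal A}(z)B_0(z)=B_0(qz)\mathcal A(z)$ and $\overline Y_3=Y_3/q$. Hence $-(\beta_0z)^{-1}B_0^{-1}\overline v_0$ has the equation, parity and normalisation of $v_0$, and so equals $v_0$. We obtain
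\begin{equation}\label{eq:Wbar}
\overline W(z)=-\beta_0z\,W(z).
\end{equation}
Combined with \eqref{eq:shift}, this proves the lemma for the dense set of initial values whose first $m$ steps meet no zero of any $E_n$. The general case follows by continuity, because neither theta function vanishes identically.
\end{proof}

\section{Explicit solvability of the inverse problem}\label{s:inverse}
In this section we recover $y$ from the zeros $z_k:=-1/\xi_k$ of $W$. Call $(\xi,\alpha)$ \emph{admissible} if
\begin{equation*}
|\alpha_1\alpha_2\alpha_3|<|\xi_1\xi_2\xi_3|,\qquad \xi_h^2\neq\xi_j^2\ \text{ and }\ \xi_h^2\neq\alpha_j^2\ \text{ whenever }h<j.
\end{equation*}
For admissible $(\xi,\alpha)$ and $n\in\Z$, let
\begin{equation*}
G_n(z)=\prod_{k>n}\frac{1-\xi_k^2z^2}{1-\alpha_k^2z^2}\prod_{k\leq n}\frac{\xi_kz-1}{\xi_kz+1}.
\end{equation*}
For $h\leq n<j$ we define the following weights, suppressing their dependence on $n$:
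\begin{align*}
g_h&=\Res_{z=z_h}G_n=-\frac2{\xi_h}\prod_{k>n}\frac{\xi_h^2-\xi_k^2}{\xi_h^2-\alpha_k^2}\prod_{k\leq n,\,k\neq h}\frac{\xi_k+\xi_h}{\xi_k-\xi_h},\\
g_j&=\Res_{z=z_j}\frac1{G_n}=\frac{\xi_j^2-\alpha_j^2}{2\xi_j^3}\prod_{k>n,\,k\neq j}\frac{\xi_j^2-\alpha_k^2}{\xi_j^2-\xi_k^2}\prod_{k\leq n}\frac{\xi_k-\xi_j}{\xi_k+\xi_j}.
\end{align*}
For $s=0,1$, put
\begin{equation}\label{eq:tau}
\tau_n^{(s)}(\xi,\alpha)=\sum_{|J|=|H|+s}\Lambda(H,J)^2\prod_{h\in H}\xi_h^{-s}g_h\prod_{j\in J}\xi_j^{s}g_j,
\end{equation}
where $H$ and $J$ run over the finite subsets of $\Z_{\leq n}$ and $\Z_{>n}$ respectively, and
\begin{equation*}
\Lambda(H,J)=\frac{\prod_{h<h'\in H}(z_h-z_{h'})\prod_{j<j'\in J}(z_j-z_{j'})}{\prod_{h\in H,\,j\in J}(z_h-z_j)}.
\end{equation*}
By Lemma \ref{lem:tech} below, these series converge and have period three in $n$, so that there are six of them. We prove the following theorem at the end of Section \ref{ss:rhp}.

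\begin{theorem}\label{thm:inverse}
Let $(\xi,\alpha)$ be admissible. There exists a pair $(y,\alpha)$ with theta function proportional to $\Theta_\xi$ if and only if none of the six numbers $\tau_n^{(s)}(\xi,\alpha)$ vanishes. In that case $y$ is unique and given by
\begin{equation}\label{eq:F}
y_n=F_n(\xi,\alpha):=\xi_n\,\frac{\tau_n^{(0)}\,\tau_{n-1}^{(1)}}{\tau_n^{(1)}\,\tau_{n-1}^{(0)}}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:general}
Let $f$ be a solution of $q\Pfour(a)$ with theta function proportional to $\Theta_\xi$, and let $m\geq0$ be such that $(\xi,\alpha^{(m)})$ is admissible. Then $f$ is regular at $t_m$ if and only if none of the $\tau_n^{(s)}(\xi,\alpha^{(m)})$ vanishes, and in that case
\begin{equation*}
f_k(t_m)=\frac{t_m}{\alpha_{2-k}}\,F_{2-k-m}\big(\xi,\alpha^{(m)}\big)\qquad(k=0,1,2).
\end{equation*}
\end{corollary}

The inequality in the definition of admissibility here reads $|t_m|<1$. If the $\xi_k^2$ are distinct, then $(\xi,\alpha^{(m)})$ is admissible for all large $m$. For $t_0^2\notin q^{2\Z+1}$, applying the corollary to $\mathcal T_+f$ gives the corresponding formula on the other end of the spiral, in terms of the zeros of $\widetilde W$.

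\subsection{Uniqueness}
Choose $\varrho>0$ so that $W$ has no zeros on the circles $|z|=\varrho|q|^k$, $k\in\Z$. Estimates \emph{on small circles} and \emph{on large circles} refer to these, as $k\to+\infty$ and $k\to-\infty$ respectively.

\begin{lemma}\label{lem:unique}
Consider a pair with $|t|<1$ and coprime $W$, and fix $n$. Let $\mathcal S_n$ be the space of all $(S,P)$, with $S$ analytic on $\C^*$ and $P$ entire, such that
\begin{enumerate}[label={\rm(\alph*)}]
\item $\big(2\Delta_n(z)S(z)-(-1)^nW(-z)P(z)\big)/W(z)$ is analytic on $\C^*$;
\item $zS/W\to0$ on small circles;
\item $S=\mathcal O(z^n)$ and $z^nP/W\to0$ on large circles.
\end{enumerate}
Then $\mathcal S_n$ is spanned by $(S_n,P_n)$.
\end{lemma}
\begin{proof}
We first show that $(S_n,P_n)\in\mathcal S_n$. Property (a) follows from \eqref{eq:bezout}. The quotient $W(-z)/W(z)$ only changes sign under $z\mapsto qz$, so it is bounded on the circles. By \eqref{eq:bezout}, both $S_n/W$ and $R_n/W$ are then bounded on small circles, which gives (b).

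For (c), we combine $P_{n-1}=p_nzP_n+Q_n$ and $p_nzS_n-R_n=(\alpha_n^2z^2-1)S_{n-1}$ with \eqref{eq:W}, to find $S_nP_{n-1}=W+(\alpha_n^2z^2-1)S_{n-1}P_n$. In terms of $\chi_n=S_nP_n/W$, this reads
\begin{equation*}
\chi_{n-1}=\frac{S_{n-1}}{S_n}+(\alpha_n^2z^2-1)\Big(\frac{S_{n-1}}{S_n}\Big)^2\chi_n.
\end{equation*}
Now $S_{n-1}/S_n\sim1/(y_nz)$ as $z\to\infty$, and $\chi_{n+3}(z)=\chi_n(qz)$. Three steps of the recursion give
\begin{equation*}
\chi_n(z)=\mathcal O(z^{-1})+\big(t^2+\mathcal O(z^{-1})\big)\chi_n(qz).
\end{equation*}
Since $|t|<1$, it follows that $\chi_n\to0$ on large circles, which gives (c). It also follows that $S_nQ_n/W=1-\chi_nR_n/S_n\to1$ there.

Next take any $(S,P)\in\mathcal S_n$ and set
\begin{equation*}
\phi=(SP_n-S_nP)/W,\qquad \psi=(SQ_n+R_nP)/W.
\end{equation*}
With $\omega=(-1)^nW(-z)$, we have the congruences
\begin{equation*}
\omega P\equiv2\Delta_nS,\qquad \omega P_n\equiv2\Delta_nS_n,\qquad \omega Q_n\equiv-2\Delta_nR_n\pmod W.
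\end{equation*}
So $\omega\phi$ and $\omega\psi$ are analytic on $\C^*$, and by coprimality so are $\phi$ and $\psi$. Both are $o(1/z)$ on small circles and hence entire. On large circles, $\phi\to0$ and $\psi$ is bounded. Therefore $\phi=0$ and $\psi$ is constant. Finally, \eqref{eq:W} gives $S=R_n\phi+S_n\psi$ and $P=P_n\psi-Q_n\phi$, so $(S,P)=\psi\cdot(S_n,P_n)$.
\end{proof}

Fix the value of $Y_3$. The solutions of \eqref{eq:Wq} that are analytic on $\C^*$ form a three-dimensional space, whose projectivisation we identify with $\mathbb{CP}^2$. Let $\mathcal D$ be the set of $(y,\alpha^2)$ with this value of $Y_3$, with $|t|<1$ and with coprime theta function. These last two conditions are open, so $\mathcal D$ is a complex manifold of dimension five.

\begin{lemma}\label{lem:biholo}
The map
\begin{equation*}
\mathcal W:\mathcal D\to\mathbb{CP}^2\times\C^3,\qquad (y,\alpha^2)\mapsto([W],\alpha^2),
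\end{equation*}
is biholomorphic onto an open set. Moreover, let $f$ be a solution with this value of $Y_3$ at $t_0$ and with coprime theta function $W$, and let $m\geq0$ with $|t_m|<1$. Then $f$ is regular at $t_m$ if and only if $([W],(\alpha^{(m)})^2)\in\mathcal W(\mathcal D)$, in which case the preimage is $(y^{(m)},(\alpha^{(m)})^2)$.
\end{lemma}
\begin{proof}
Suppose that $(y,\alpha^2),(y',\alpha^2)\in\mathcal D$ have theta functions $W$ and $W'=\lambda W$. Then $(S_n',\lambda P_n')\in\mathcal S_n$. Comparing second components at $z=0$ shows that it equals $\lambda(S_n,P_n)$. Thus $Y_n'=\lambda Y_n$ for all $n$, and $y'=y$. An injective holomorphic map between manifolds of equal dimension is biholomorphic onto an open set, which proves the first claim.

If $f$ is regular at $t_m$, then Lemma \ref{lem:time} identifies the preimage. Conversely, suppose that $([W],(\alpha^{(m)})^2)\in\mathcal W(\mathcal D)$. The same then holds for all nearby initial values, and the preimage is a holomorphic function of the initial value. It agrees with the rational function $y^{(m)}$ on the dense set where the latter is finite and non-zero. Hence $y^{(m)}$ is finite and non-zero at the given initial value as well.
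\end{proof}

For $\alpha=0$, the first claim is \cite[Theorem 5.1]{holroyd}.

\subsection{A discrete Riemann-Hilbert problem}\label{ss:rhp}
We need the following lemma, which is proved in Appendix \ref{app:tech}. The indices $h$ and $j$ range over $h\leq n<j$.

\begin{lemma}\label{lem:tech}
For admissible $(\xi,\alpha)$, we have $\sum_h|g_h|+\sum_j|\xi_jg_j|<\infty$. The series \eqref{eq:tau} converge absolutely, are holomorphic in $(\xi,\alpha)$ and satisfy $\tau^{(s)}_{n+3}=\tau^{(s)}_n$. Consider the linear system
\begin{equation}\label{eq:system}
U_j=\gamma+\sum_h\frac{g_hV_h}{z_j-z_h},\qquad V_h=\sum_j\frac{g_jU_j}{z_h-z_j},
\end{equation}
for bounded sequences $(U_j)$ and $(V_h)$. With $\gamma=0$, it has only the zero solution if and only if $\tau_n^{(0)}\neq0$. In that case, its solution for any $\gamma\in\C$ satisfies
\begin{equation}\label{eq:cramer}
\sum_j\xi_jg_jU_j=\gamma\,\tau_n^{(1)}/\tau_n^{(0)}.
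\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Suppose that $W(z;y,\alpha)=w\,\Theta_\xi(z)$ with $w\neq0$. By \eqref{eq:Wq} we have $Y_3=\xi_1\xi_2\xi_3$. Admissibility thus implies that $|t|<1$ and that $W$ is coprime, with simple zeros. Fix $n$ and write
\begin{equation*}
W=w\,\Xi_nz^nW_+W_-,\qquad W_+=\prod_{k>n}(1+\xi_kz),\qquad W_-=\prod_{k\leq n}\Big(1+\frac1{\xi_kz}\Big),
\end{equation*}
where $\Xi_0=1$ and $\Xi_n/\Xi_{n-1}=\xi_n$. In this notation,
\begin{equation*}
G_n(z)=\frac{W_+(z)W_+(-z)W_-(-z)}{\Delta_n(z)W_-(z)}.
\end{equation*}
Substitute $S=\frac12w\,\Xi_nz^nW_-U$ and $P=W_+V$. Then $(S,P)\in\mathcal S_n$ if and only if $(U,V)$ solves the following problem.
\begin{enumerate}[label={\rm(\roman*)}]
\item $U$ is analytic on $\C^*$ apart from at most simple poles at the $z_h$, and $V$ is analytic on $\C$ apart from at most simple poles at the $z_j$.
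\item $\Res_{z_h}U=g_hV(z_h)$ and $\Res_{z_j}V=g_jU(z_j)$.
\item $zU\to0$ on small circles, while $U$ is bounded and $V\to0$ on large circles.
\end{enumerate}
Indeed, (ii) is condition (a) of Lemma \ref{lem:unique}, evaluated at each zero of $W$, and (iii) restates (b) and (c). By that lemma, the solutions are the multiples of the one coming from $(S_n,P_n)$, for which
\begin{equation}\label{eq:norm}
U(\infty)=\frac{2Y_n}{w\,\Xi_n},\qquad V(0)=1.
\end{equation}

For any solution, Cauchy's theorem and (iii) give
\begin{equation}\label{eq:fractions}
U(z)=U(\infty)+\sum_h\frac{g_hV(z_h)}{z-z_h},\qquad V(z)=\sum_j\frac{\xi_jg_jU(z_j)}{1+\xi_jz}.
\end{equation}
The values $U(z_j)$ and $V(z_h)$ are bounded, since $z_j\to\infty$ and $z_h\to0$, and they solve \eqref{eq:system} with $\gamma=U(\infty)$. Conversely, any bounded solution of \eqref{eq:system} defines a solution of (i)--(iii) through \eqref{eq:fractions}. Here (iii) holds by dominated convergence, because $z/(z-z_h)$ and $1/(1+\xi_jz)$ are uniformly bounded on the circles.

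By \eqref{eq:norm}, no non-zero solution has $U(\infty)=0$. Hence $\tau_n^{(0)}\neq0$. Equations \eqref{eq:cramer}--\eqref{eq:fractions} now give
\begin{equation*}
\frac{\tau_n^{(1)}}{\tau_n^{(0)}}=\frac{V(0)}{U(\infty)}=\frac{w\,\Xi_n}{2Y_n}.
\end{equation*}
So $\tau_n^{(1)}\neq0$, and comparing consecutive values of $n$ yields \eqref{eq:F}.

It remains to prove existence. Let $\Omega$ be the set of admissible $(\xi,\alpha)$ at which no $\tau_n^{(s)}$ vanishes. By Remark \ref{rem:geometric} and the above, it contains the point $\xi_n=r^n$, $\alpha=0$. It is obtained from the connected domain $|\alpha_1\alpha_2\alpha_3|<|\xi_1\xi_2\xi_3|$ by removing first a locally finite family of hypersurfaces and then a proper analytic subset. So $\Omega$ is connected. By periodicity of the $\tau_n^{(s)}$, the sequence $F=F(\xi,\alpha)$ is a $q$-sequence with $F_1F_2F_3=\xi_1\xi_2\xi_3$. Thus $W(z;F,\alpha)$ is defined and holomorphic on $\Omega$.

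For $(y,\alpha)$ near the pair $y_n=r^n$, $\alpha=0$, the zeros of $W$ are simple and we may choose $\xi$ holomorphically in $(y,\alpha)$. By \eqref{eq:F}, the map $(y,\alpha)\mapsto(\xi,\alpha)$ has a holomorphic left inverse, so its image contains an open set. On that set $W(z;F,\alpha)\propto\Theta_\xi(z)$. Proportionality is the vanishing of $2\times2$ minors of Laurent coefficients, and so it extends to all of $\Omega$ by the identity theorem.
\end{proof}

Corollary \ref{cor:general} follows from the theorem, Lemma \ref{lem:biholo} and equation \eqref{eq:fy}.

\section{Asymptotics and the connection problem}\label{s:asymp}
In this section we let $m\to\infty$, which by Lemma \ref{lem:time} means sending $\alpha$ to zero with $[W]$ fixed. We refer to the case $\alpha=0$ as the model problem and write $W_c(z)=W(z;c,0)$. This function is evaluated in Section \ref{ss:model}, and the next two theorems are proved in Section \ref{ss:proofs}.

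\begin{theorem}\label{thm:asymp}
Let $q$ and $a$ be arbitrary, let $t_0$ satisfy \eqref{eq:NR}, and let $f$ be a solution with theta function $W\propto\Theta_\xi$.
\begin{enumerate}[label={\rm(\roman*)}]
\item The solution has asymptotic data $c$ at $t=0$ if and only if $W\propto W_c$. For $m=3N+j$, with $j$ fixed, the factor $1+o(1)$ in \eqref{eq:data} is then a convergent power series in $q^{2N}$.
\item Suppose that the $\xi_k^2$ are distinct. Then asymptotic data at $t=0$ exist if and only if none of the six numbers $\tau_n^{(s)}(\xi,0)$ vanishes, and they are given by
\begin{equation}\label{eq:c}
c_n=F_n(\xi,0).
\end{equation}
\item For all initial values outside a closed set of measure zero, the $\xi_k^2$ are distinct and asymptotic data at $t=0$ exist.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:connection}
Let $t_0^2\notin q^{2\Z+1}$. For all initial values outside a closed set of measure zero, the solution has asymptotic data at both $t=0$ and $t=\infty$. A solution with data $c$ at $t=0$ has data $\widetilde c$ at $t=\infty$ if and only if $\widetilde c_1\widetilde c_2\widetilde c_3=qa_0^2a_2t_0$ and
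\begin{equation}\label{eq:connection}
W_c(z)W_{\widetilde c}(-z)+W_c(-z)W_{\widetilde c}(z)\propto\Theta_\alpha(z)\Theta_\alpha(-z).
\end{equation}
\end{theorem}

Thus $\widetilde c$ is obtained from $c$ in three explicit steps. Proposition \ref{prop:model} gives $W_c$. Equation \eqref{eq:connection} is a linear system that determines $W_{\widetilde c}$, up to scale, in a three-dimensional space. Formula \eqref{eq:c}, applied to its zeros, then gives $\widetilde c$. On the excluded spirals the connection problem is trivial, see Theorem \ref{thm:symmetric}(d).

\subsection{The model problem}\label{ss:model}
Put $X_n=c_{n+2}/c_n$. This sequence has period three and $X_0X_1X_2=q^2$. Define
\begin{equation*}
Z_k(c)=\sum_\lambda\prod_{(h,j)\in\lambda}X_{k-h-j}=1+X_k+2X_kX_{k-1}+\cdots,
\end{equation*}
where $\lambda$ runs over all Young diagrams, with rows $h$ and columns $j$ numbered from $0$. Generating functions of coloured partitions of this type are studied in \cite{DOS}. A diagram with $N$ boxes splits into at most $2\sqrt N$ horizontal and vertical strips. A strip of length $l$ has weight at most $M|q|^{2l/3}$ in modulus, for some $M=M(c)\geq1$. As there are $e^{\mathcal O(\sqrt N)}$ such diagrams, the series converges absolutely for every $c$.

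\begin{proposition}\label{prop:model}
The function $W_c$ is coprime and, with $(Y_0,Y_1,Y_2,Y_3)=(1,c_1,c_1c_2,c_1c_2c_3)$,
\begin{equation*}
W_c(z)=(q^3;q^3)_\infty\sum_{k=0}^2Z_k(c)\,Y_k\,z^k\,\theta_{q^3}(-q^kY_3z^3).
\end{equation*}
\end{proposition}
Up to normalisation, the three coefficients are those expressed by a matrix product in \cite[Theorem 4.4]{holroyd}, where coprimality is also observed.
\begin{proof}
Here $\Delta_n=1$. If $W_c(\zeta)=W_c(-\zeta)=0$, then $S_n(\zeta)=0$ for all $n$, by \eqref{eq:bezout}. Taking $n=-3N$ gives $S_0(q^{-N}\zeta)=0$ for all $N$, contradicting $S_0(\infty)=1$.

Since $p_n=0$, we have $R_n=S_{n-1}$ and $S_n=c_nzS_{n-1}+S_{n-2}$. Write the coefficient of $z^k$ in $S_{k+2L}$ as $Y_kZ_{k,L}$. By Lemma \ref{lem:v}, $Z_{k,0}=1$ and $Z_{k+3,L}=Z_{k,L}$, and
\begin{equation*}
Z_{k,L}=Z_{k,L-1}+\frac{c_{k+2L}}{c_k}Z_{k-1,L}\qquad(L\geq1).
\end{equation*}
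This cyclic system determines $Z_{k,L}$ from $Z_{k,L-1}$, as the three factors $c_{k+2L}/c_k$ have product $q^{2L}\neq1$. The part of the sum $Z_k$ with all rows of length at most $L$ obeys the same recursion. To see this, delete the first row when it has length $L$; its weight is $X_kX_{k-1}\cdots X_{k-L+1}=c_{k+2L}/c_k$. Hence $Z_{k,L}\to Z_k$ as $L\to\infty$.

By \eqref{eq:ell}, $W_c=\lim_{M\to\infty}(S_{M-1}+S_M)$ locally uniformly, so $W_c=\sum_{k\in\Z}Z_kY_kz^k$. We have $Y_{k+3l}=Y_kY_3^lq^{kl+3l(l-1)/2}$, and Jacobi's triple product sums each residue class of $k$.
\end{proof}

\subsection{Proofs of the theorems}\label{ss:proofs}
Call a theta function $W$ \emph{good} if $W(z)W(-z)$ has only simple zeros and $W\propto W_c$ for some $c$. The first condition says that the $\xi_k^2$ are distinct. The theta functions in Remark \ref{rem:geometric} are good, since that remark applies to $(y,0)$ as well as to $(y,\alpha)$.

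\begin{lemma}\label{lem:generic}
Let a family of pairs depend holomorphically on a point of a connected complex manifold. If one member has a good theta function, then so do all members outside a closed set of measure zero.
\end{lemma}
\begin{proof}
The function $W(z)W(-z)$ has six zeros modulo $q^\Z$. The members for which two of them coincide are locally cut out by a discriminant, so they form a proper analytic subset. Its complement is connected, and there $\xi$ can locally be chosen holomorphic. By Theorem \ref{thm:inverse}, the members of the complement that are not good are locally the zeros of $\prod_{n,s}\tau_n^{(s)}(\xi,0)$. They form an analytic subset, which is again proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asymp}]
If $y^{(m)}\to c$, then letting $m\to\infty$ in Lemma \ref{lem:time} gives $W\propto W_c$. Conversely, suppose that $W\propto W_c$. Then $c_1c_2c_3=Y_3$ by \eqref{eq:Wq}, and $W$ is coprime by Proposition \ref{prop:model}. So $([W],0)=\mathcal W(c,0)$ lies in the open set $\mathcal W(\mathcal D)$. By Lemma \ref{lem:biholo}, for all large $m$ the solution is regular at $t_m$ and
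\begin{equation*}
\big(y^{(m)},(\alpha^{(m)})^2\big)=\mathcal W^{-1}\big([W],(\alpha^{(m)})^2\big).
\end{equation*}
Since $\mathcal W^{-1}$ is holomorphic and $(\alpha^{(3N+j)})^2=q^{2N}(\alpha^{(j)})^2$, part (i) follows. Part (ii) is then Theorem \ref{thm:inverse} with $\alpha=0$.

For (iii), by Lemma \ref{lem:generic}, we need one initial value with a good theta function. Take $c_n=c_0r^n$, where $r^3=q$ and $c_1c_2c_3=\alpha_1\alpha_2\alpha_3/t_0$. By Lemma \ref{lem:biholo}, there is an open neighbourhood $\mathcal N$ of $[W_c]$, consisting of good theta functions, with $\mathcal N\times\{(\alpha^{(m)})^2\}\subset\mathcal W(\mathcal D)$ for some large $m$. The preimage of this set is a non-empty open set of values at time $t_m$. As the time evolution is birational, some of these values are attained by solutions with initial values in $(\C^*)^3$ at $t_0$. By Lemma \ref{lem:time}, their theta functions lie in $\mathcal N$.
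\end{proof}

\begin{remark}\label{rem:multiple}
Formula \eqref{eq:c} also covers coinciding $\xi_k^2$, as a limit. Precisely, $f$ has asymptotic data $c$ if and only if $F(\xi',0)\to c$ along some sequence $\xi'\to\xi$ with $(\xi',0)\in\Omega$. For sufficiency, pass to the limit in $W_{F(\xi',0)}\propto\Theta_{\xi'}$. For necessity, perturb $\xi$ with $\xi_1\xi_2\xi_3$ fixed and use Lemma \ref{lem:biholo} and Theorem \ref{thm:inverse}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:connection}]
Theorem \ref{thm:asymp} applies to both $f$ and $\mathcal T_+f$, and the latter has theta function $\widetilde W$. This gives the first claim. It also shows that $f$ has data $\widetilde c$ at infinity if and only if $\widetilde W\propto W_{\widetilde c}$. Necessity of the two conditions then follows from $p_1p_2p_3=qa_0^2a_2t_0$ and Lemma \ref{lem:det}.

Conversely, assume both conditions. By Lemma \ref{lem:det}, there is a constant $\lambda\neq0$ such that $X=\widetilde W-\lambda W_{\widetilde c}$ satisfies $X(z)W(-z)+X(-z)W(z)=0$. As $W$ is coprime, $\phi=X/W$ is analytic on $\C^*$. It is odd and satisfies $\phi(qz)=t_0^{-2}\phi(z)$. Since $t_0^2\notin q^{2\Z+1}$, all its Laurent coefficients vanish, and $\widetilde W=\lambda W_{\widetilde c}$.
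\end{proof}

\section{Symmetric solutions}\label{s:symm}
In this section we return to solutions that are invariant under $\mathcal T_+$ or $\mathcal T_-$. The spiral $q^\Z t_0$ is invariant under $t\mapsto\pm1/t$ precisely when $t_0^2\in\pm q^\Z$. After moving the base point, we may take $t_0^2\in\{\pm1,\pm q^{-1}\}$, and the sign of $t_0$ is immaterial. When $t_0^2=\pm q^{-1}$, the reflection swaps $t_0$ and $qt_0$ and has no fixed point on the spiral. These two cases do not appear in \cite{JRsym}.

\begin{theorem}\label{thm:symmetric}
The symmetric solutions that are regular at $t_0$ are the following. In cases {\rm(a)--(c)} their connection matrices are given by \eqref{eq:C}, with $y_n=\alpha_nf_{2-n}(t_0)/t_0$.
\begin{enumerate}[label={\rm(\alph*)}]
\item For $t_0=1$ there are four, given by $f_k(1)=\pm1$ with product $1$, and
\begin{equation*}
W(z)=\widetilde W(z)=\theta_q(-y_1z,-y_2z,-y_3z).
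\end{equation*}
\item For $t_0=i$ there are four, given by $f_k(i)=\pm1$ with product $-1$, and
\begin{equation*}
W(z)=\widetilde W(-z)=\tfrac{1+i}2\Pi(iz)+\tfrac{1-i}2\Pi(-iz),\qquad \Pi(z)=\theta_{-q}(y_1z,-y_2z,y_3z).
\end{equation*}
\item For $t_0^2=-q^{-1}$ there is one, given by $f_k(t_0)=-1/a_k$. Here $\widetilde W(z)=-2y_0zW(-z)$ and
\begin{equation*}
W(z)=\tfrac12\theta_{q^4}(\alpha_2^2z^2,\alpha_4^2z^2,\alpha_6^2z^2)+\frac1{2y_0z}\theta_{q^4}(\alpha_1^2z^2,\alpha_3^2z^2,\alpha_5^2z^2).
\end{equation*}
\item For $t_0^2=q^{-1}$, every solution is symmetric.
\end{enumerate}
\end{theorem}
Part (b) is the result of Joshi and Roffelsen \cite[Theorem 4.1]{JRsym}, written with two theta products instead of four. Their idea of exploiting commutation relations between the factors also underlies part (a).

\begin{proof}
A solution is symmetric if and only if it has the same value at $t_0$ as its image. For $t_0^2=\pm1$, this means $f_k(t_0)^2=1$. For $qt_0^2=\pm1$, it means $\overline f_k=1/f_k$, that is, $\overline y_n=\pm p_n$, or $E_n/E_{n-1}=\pm e_n$. With the upper sign, this holds identically by \eqref{eq:E}. With the lower sign, \eqref{eq:E} turns it into $E_n=1$ for all $n$, which is equivalent to $e_n=-1$ for all $n$. This gives the classification. In what follows, each $v_n$ is identified by checking the conditions of Lemma \ref{lem:v}.

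(a) Here $K_n=\sigma_1+y_nz$, and these matrices commute. Hence
\begin{equation*}
\ell_0=\prod_{k\geq1}(1+y_kz)\,(1,1),\qquad v_0=\prod_{k\leq0}\Big(1+\frac{\sigma_1}{y_kz}\Big)(0,1)^T,
\end{equation*}
and $W=\Theta_y$. Since $p=y$, we have $\widetilde W=W$.

(b) Here $p=-y$, so $\widetilde W(z)=W(-z)$. The matrix $\mathsf J=\sigma_1\sigma_3$ satisfies $\mathsf J^2=-1$ and anticommutes with $\sigma_1$ and $\sigma_3$. We have
\begin{equation*}
K_n=\sigma_1(1-y_nz\mathsf J)=y_nz\Big(1-\frac{\mathsf J}{y_nz}\Big)(-\sigma_3).
\end{equation*}
With $\eta_k=(-1)^ky_k$, which satisfies $\eta_{k+3}=-q\eta_k$, it follows that
\begin{equation*}
\ell_0=(1,1)\prod_{k\geq1}(1+\eta_kz\mathsf J),\qquad v_0=\prod_{k\leq0}\big(1+(\eta_kz\mathsf J)^{-1}\big)(0,1)^T.
\end{equation*}
Thus $W=(1,1)\Pi(z\mathsf J)(0,1)^T$, and diagonalising $\mathsf J$ gives the formula.

(c) Here $p_n=-y_{n-1}$ and $\alpha_n^2=-y_ny_{n-1}$, so that
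\begin{equation*}
K_n=N_n\begin{pmatrix}0&1\\1-\alpha_n^2z^2&0\end{pmatrix}N_{n-1}^{-1},\qquad N_n=\begin{pmatrix}1&0\\y_nz&1\end{pmatrix}.
\end{equation*}
By \eqref{eq:ell}, the two entries of $\ell_0N_0$ are the products of $1-\alpha_k^2z^2$ over odd and over even $k\geq1$ respectively. Furthermore, $v_n=N_n(R_n,R_{n+1})^T$, with
\begin{equation*}
R_{n+1}=\tfrac12Y_nz^n\prod_{l\geq0}\big(1-\alpha_{n-2l}^{-2}z^{-2}\big).
\end{equation*}
Multiplying out $\ell_0v_0$, with $Y_{-1}=1/y_0$, gives $W$. Finally, $p=-\overline y$ implies $\widetilde W(z)=\overline W(-z)$, and \eqref{eq:Wbar} applies with $\beta_0=-2y_0$.
\end{proof}

\begin{corollary}\label{cor:symmetric}
Fix any complex $q$ with $0<|q|<1$. For all parameters $a$ outside a closed set of measure zero, each of the nine solutions in Theorem \ref{thm:symmetric}{\rm(a)--(c)} has asymptotic data at $t=0$. They are given by $c=F(\xi,0)$, where the $-1/\xi_k$ are the zeros of the corresponding function $W$. In case {\rm(a)}, one has simply $\xi=y$. The behaviour at $t=\infty$ follows from $f_k(t)=1/f_k(\pm1/t)$.
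\end{corollary}
\begin{proof}
By Lemma \ref{lem:generic} and Theorem \ref{thm:asymp}, it suffices to find for each solution one value of $a$ to which Remark \ref{rem:geometric} applies. Let $r^3=q$. In cases (a) and (b), take $\alpha_n/\alpha_{n-1}=r\,f_{3-n}(t_0)/f_{2-n}(t_0)=\pm r$. In case (c), take $a_0=a_1=a_2=r$.
\end{proof}

For $f(i)=(-1,-1,-1)$ and $0<q,a_k<1$, asymptotic data exist without exception, by \cite[Theorem 2.1]{holroyd}. Formula \eqref{eq:c}, read as in Remark \ref{rem:multiple} where necessary, therefore evaluates the constants of \cite{holroyd} throughout that region.

\begin{remark}
For the solution with $f(1)=(1,1,1)$ we have $\xi=\alpha$. At time $t_m$, the weights $g_j$ then vanish for $j>n+m$, and the Fredholm determinants in Appendix \ref{app:tech} have size $m$. As functions of $a$, the values $f(t_m)$ are Kajiwara's rational solutions of $q\mathrm{P}_{\mathrm{III}}$ \cite{kajiwara}. The case $m=1$ gives a check on Corollary \ref{cor:general}. Summing the residues of $G_n(z)/(z-z_{n+1})^2$, we find
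\begin{equation*}
\frac{\tau_n^{(0)}}{\tau_n^{(1)}}=2\alpha_{n+1}\sum_{k\leq n+1}\frac1{\alpha_k}=\frac{2E_{n+1}}{1-q},
\end{equation*}
with $E_{n+1}$ evaluated at $t=1$. So $F_n=\alpha_nE_{n+1}/E_n$, in agreement with \eqref{eq:evolution}.
\end{remark}

\section{Conclusion}\label{s:conc}
The zeros of one entry of the connection matrix serve as coordinates in which the general solution of $q\Pfour$ is given by convergent series. In these coordinates the time evolution only shifts the sequence $\alpha$, and the limit $t\to0$ is evaluation at $\alpha=0$. This gave the asymptotics of almost every solution and the connection formula between the two ends of the spiral.

Theorem \ref{thm:asymp} and Remark \ref{rem:multiple} identify the solutions without asymptotic data; they include all those whose theta function is not coprime. We have not determined how these exceptional solutions behave. Nor have we classified the symmetric solutions on the spirals $t_0^2=\pm q^{-1}$ that are singular at $t_0$. The limit $q\to1$ of the series \eqref{eq:tau} also remains to be studied.

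\appendix
\section{Notation}\label{app:not}
We use
\begin{equation*}
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad (z;q)_\infty=\prod_{k\geq0}(1-q^kz),
\end{equation*}
and $\theta_q(z)=(z;q)_\infty(q/z;q)_\infty$. Several arguments of $\theta_q$ indicate a product. We have $\theta_q(qz)=-\theta_q(z)/z$, and Jacobi's triple product reads
\begin{equation*}
(q;q)_\infty\,\theta_q(-z)=\sum_{l\in\Z}q^{l(l-1)/2}z^l.
\end{equation*}
The symbol $\propto$ means equality up to a non-zero factor independent of $z$. A $q$-sequence $x$ is identified with the point $(x_1,x_2,x_3)\in\C^3$.

\section{Proof of a technical lemma}\label{app:tech}
\begin{proof}[Proof of Lemma \ref{lem:tech}]
We have $G_n(qz)=G_{n+3}(z)=\mu(z)G_n(z)$, where
\begin{equation*}
\mu(z)=-\prod_{k=n+1}^{n+3}\frac{1-\alpha_k^2z^2}{(1+\xi_kz)^2},\qquad \mu(0)=-1,\qquad \mu(\infty)=\Big(\frac{\alpha_1\alpha_2\alpha_3}{\xi_1\xi_2\xi_3}\Big)^2.
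\end{equation*}
Taking residues gives
\begin{equation*}
g_{h-3}=q\,\mu(z_h)\,g_h,\qquad \xi_{j+3}g_{j+3}=\mu(z_{j+3})\,\xi_jg_j.
\end{equation*}
As $|q|<1$ and $|\mu(\infty)|<1$, both $g_h$ and $b_j:=\xi_jg_j$ decay geometrically, locally uniformly in $(\xi,\alpha)$.

Put $\Gamma_{hj}=(1-\xi_j/\xi_h)^{-1}$. These numbers depend only on $h$ modulo $3$ and on $j-h$, and tend to $1$ as $j-h\to\infty$. They are therefore bounded, locally uniformly in $\xi$, and they satisfy
\begin{equation}\label{eq:Gamma}
\frac1{z_h-z_j}=\xi_j\Gamma_{hj},\qquad \Gamma_{hj}=1+\frac{\xi_h^{-1}}{z_h-z_j}.
\end{equation}
Eliminating $V_h=\sum_{k>n}\Gamma_{hk}b_kU_k$ from \eqref{eq:system}, we obtain
\begin{equation*}
U_j+\sum_{k>n}L_{jk}U_kb_k=\gamma,\qquad L_{jk}=\sum_h\xi_j\Gamma_{hj}\,g_h\,\Gamma_{hk}.
\end{equation*}
This is a Fredholm equation with a bounded kernel $L$ and a finite complex measure $b$. By Fredholm's theorem, its homogeneous version has only the zero solution if and only if
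\begin{equation*}
\mathsf D(L):=\sum_J\det(L_{jk})_{j,k\in J}\prod_{j\in J}b_j\neq0.
\end{equation*}
In that case, the formula for a rank-one perturbation gives
\begin{equation*}
\sum_jb_jU_j=\gamma\,\frac{\mathsf D(L')-\mathsf D(L)}{\mathsf D(L)},\qquad L'_{jk}:=L_{jk}+1.
\end{equation*}

We expand the minors by the Cauchy-Binet formula. By \eqref{eq:Gamma} and Cauchy's determinant, a set $H$ with $|H|=|J|$ contributes $\Lambda(H,J)^2\prod_Hg_h\prod_Jg_j$ to $\mathsf D(L)$. Hence $\mathsf D(L)=\tau_n^{(0)}$.

The additional terms of $\mathsf D(L')$ have $|H|=|J|-1$. Each is $\prod_Hg_h\prod_Jb_j$ times the determinants of the two matrices $(1/(z_h-z_j))$ and $(\Gamma_{hj})$, both bordered by a row of ones. The first determinant is $\pm\Lambda(H,J)$, a limiting case of Cauchy's determinant. By \eqref{eq:Gamma}, the second is $\prod_H\xi_h^{-1}$ times the first. Hence $\mathsf D(L')-\mathsf D(L)=\tau_n^{(1)}$, which proves \eqref{eq:cramer}.

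All these determinants have bounded entries. By Hadamard's inequality, the terms with $|J|=N$ have total modulus at most $M^NN^N/(N!\,(N-s)!)$, with $M$ locally bounded in $(\xi,\alpha)$. This justifies the rearrangements and proves absolute convergence and holomorphy.

Finally, increase $n$ and all indices by three. Each $z_k$, $g_k$ and $\xi_k^{-1}$ is then divided by $q$. As $\Lambda(H,J)^2$ is homogeneous of degree $s^2-|H|-|J|$ in the $z_k$, every term of \eqref{eq:tau} is unchanged.
\end{proof}

\end{document}
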